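\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,enumerate}

\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
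\newtheorem{example}[theorem]{Example}
\newtheorem{rems}[theorem]{Remarks}

\begin{document}

\title[Harada's conjecture on blocks]{Relations on regular classes and Harada's conjecture on blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 20C20; Secondary 20C15, 20C33}
\keywords{Harada's conjecture, blocks, character tables, abelian defect groups,
groups of Lie type, defining characteristic.}

\begin{abstract}
Harada conjectured in 1981 that a set $J$ of irreducible characters of a finite
group is a union of $p$-blocks as soon as $\sum_{\chi\in J}\chi(1)\chi$ vanishes
on the $p$-singular classes. We approach this through the linear relations among
the characters on the complementary set of classes. The conjecture is proved for
every block with abelian defect groups when $p$ is large in terms of the inertial
index, and in the defining characteristic for all but finitely many quasi-simple
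groups of Lie type of each rank. It follows that it holds for all quasi-simple
groups of Lie type of a given rank at all sufficiently large primes.
\end{abstract}


\maketitle

\section{Introduction}\label{sec:intro}

This paper concerns an old question from the character theory of finite groups,
on the orthogonality relations in blocks.

Let $G$ be a finite group and $p$ a prime. For $J\subseteq\Irr(G)$ put
$$\rho_J=\sum_{\chi\in J}\chi(1)\chi\:.$$
By a theorem of Osima \cite{Os}, $J$ is a union of $p$-blocks if and only if
$\sum_{\chi\in J}\chi(x)\chi(y)=0$ for all $p$-regular $x$ and all
$p$-singular~$y$. Harada \cite{H1} conjectured that it suffices to take $x=1$:
\begin{quote}
\em If $\rho_J$ vanishes on the $p$-singular classes of $G$, then $J$ is a union
of $p$-blocks.
\end{quote}
This is Conjecture~I of \cite{H2}; it should not be confused with Conjecture~II
there, on products of class sizes and degrees. It was proved for blocks with
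cyclic defect groups in \cite{H1}, for $p$-solvable groups by Kiyota and Okuyama
\cite{KO}, and by Miyamoto \cite{Mi} for groups with an abelian Sylow
$p$-subgroup whose normalizer is a strongly $p$-embedded Frobenius group.
Further cases are listed, with references, in \cite{Mi}. They are the groups
with dihedral, semidihedral or quaternion Sylow $2$-subgroups or with Sylow
$3$-subgroups of order~$9$, the blocks whose irreducible Brauer characters all
lift, the groups $\mathrm{PSL}_2(q)$, and $\mathrm{PSp}_4(q)$ and $G_2(q)$ for
$q$ prime to~$2p$. Most of these results rest on knowledge of the decomposition
matrix, which is rarely available.

A related duality is due to Bessenrodt and Olsson \cite{BO}. They showed that the
complement of a basic set on some conjugacy classes is a basic set on the
remaining classes, and that the two sets of decomposition numbers agree up to
sign and transposition. Harada's hypothesis concerns the singular classes, and
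orthogonality converts it into one equation for the degrees in $J$ for each linear
relation among the characters on the \emph{regular} classes. The gain is that
useful relations can be found without knowing any Brauer character. Moreover,
modulo a suitable large integer the degrees are proportional to small integers,
and this turns the equations into statements about sums of positive terms.

We carry this out in two situations. First, the conjecture holds for a block of
an arbitrary finite group with abelian defect groups and inertial index~$e$
whenever $p>16^ee^4$ (Theorem~\ref{thm:abelian}). In contrast to \cite{H1,Mi},
the inertial quotient need not act freely, and there is no assumption on the
rank or the embedding of the defect group. Second, for each irreducible root
system the conjecture holds in the defining characteristic for the corresponding
groups of Lie type, twisted or not, over all sufficiently large fields
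(Theorem~\ref{thm:lie}). Together these results settle the conjecture for the
quasi-simple groups of Lie type of any given rank at all but finitely many
primes. We do not prove it for all finite groups.

\medskip

The paper is arranged as follows. Section~\ref{sec:closed} translates the
hypothesis into equations and congruences. In Section~\ref{sec:abelian} we
construct short relations in blocks with abelian defect groups and prove the
first result. Section~\ref{sec:tori} obtains relations from Deligne--Lusztig
characters and shows that $\rho_J$ must account for almost none or almost all of
the regular character of a block. The congruences in Section~\ref{sec:arithmetic}
then exclude small nonempty sets, which gives the second result.
Section~\ref{sec:applications} contains the consequences for linear and
quasi-simple groups.

\section{Closed sets and relations on complementary classes}\label{sec:closed}

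We call $J\subseteq\Irr(G)$ \emph{closed} if $\rho_J$ vanishes on the
$p$-singular classes. A \emph{relation} is a generalized character which
vanishes on the $p$-regular classes. For a class function $f$ we write $f^0$ for
the function which agrees with $f$ on the $p$-regular classes and is zero
elsewhere.

Suppose for a moment that $\chi_1,\ldots,\chi_l$ is a basic set on the regular
classes, with $\chi_i^0=\sum_{j\le l}d_{ij}\chi_j^0$ for $i>l$. By the duality of
\cite[Theorem 2.4, Corollary 2.5]{BO}, the $\chi_i$ with $i>l$ form a basic set
on the singular classes, where $\chi_j=-\sum_{i>l}d_{ij}\chi_i$. Thus
$\sum_i a_i\chi_i$ vanishes on the singular classes exactly when it is orthogonal
to all the relations $\chi_i-\sum_jd_{ij}\chi_j$. In this form the statement
does not require a basic set.

\begin{prop}\label{prop:dual}
A set $J\subseteq\Irr(G)$ is closed if and only if
$$\sum_{\chi\in J}\chi(1)\lan\chi,r\ran=0\quad\text{for every relation }r\:.$$
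\end{prop}

\begin{proof}
The class functions vanishing on the regular classes and those vanishing on the
singular classes form orthogonal complements. The first space is the kernel of
the decomposition matrix. As this matrix is integral, its kernel is spanned by
relations.
\end{proof}

The block components of a relation are again relations. Hence unions of blocks
are closed, and if $J$ is closed and $I$ is a union of blocks, then $I\cap J$ and
$I\setminus J$ are closed. So the conjecture may be considered one block $B$ at a
time, and it then says that $\emptyset$ and $\Irr(B)$ are the only closed subsets
of $\Irr(B)$.

We shall use Proposition~\ref{prop:dual} through the following immediate
consequence.

\begin{cor}\label{cor:cong}
Let $J$ be closed, and let $v_\chi$, $\chi\in J$, be positive integers
proportional to the degrees $\chi(1)$. Suppose that $N$, $b$ and $n(\chi)$ are
integers with $v_\chi\equiv b\,n(\chi)\pmod N$ for all $\chi\in J$. Then for
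every relation $r$ the integer $\sum_{\chi\in J}n(\chi)\lan\chi,r\ran$ is
divisible by $N/\gcd(N,b)$.
\end{cor}

\begin{example}
Let $G=\SL_2(q)$ with $q\ge4$ a power of $p=2$. The principal block consists of
the trivial character, $q/2-1$ characters $\chi_i$ of degree $q+1$, and $q/2$
characters $\psi_j$ of degree $q-1$. There is only one singular class, and its
column in the character table gives the relation $1_G+\sum_i\chi_i-\sum_j\psi_j$.
Let $J$ be a closed subset of the block; passing to the complement, we may assume
$1_G\notin J$. If $J$ contains $a$ of the $\chi_i$ and $b$ of the $\psi_j$, then
$(q+1)a=(q-1)b$. Hence $q-1$ divides $a$, and so $a=b=0$.
\end{example}

\section{Relations in blocks with abelian defect groups}\label{sec:abelian}

In this section $B$ is a $p$-block of $G$ with abelian defect group $D$. For the
block theory that we need, see \cite{N} and \cite[Chapter 1]{Sa}. We fix a
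maximal Brauer pair $(D,b_D)$ of $B$. The inertial quotient
$E=N_G(D,b_D)/C_G(D)$ is a $p'$-group acting faithfully on $D$, and $e=|E|$ is
the inertial index. Let $C_1,\ldots,C_m$ be the maximal ones among the subgroups
$C_D(x)$, $1\ne x\in E$, so that $m\le e-1$. The elements with trivial stabilizer
in $E$ form the set
$$D^\circ=D\setminus(C_1\cup\cdots\cup C_m)\:.$$
Until Theorem~\ref{thm:abelian} we assume
\begin{equation}\label{eq:bound}
e>1\quad\text{and}\quad p>16^{m+1}e^4\:.
\end{equation}
Note that $|D^\circ|\ge(1-m/p)|D|>0$. Let $\zeta$ be a primitive $|D|$-th root of
unity and $\fp$ the prime of $\Z[\zeta]$ over $p$.

For $u\in D$ let $(u,b_u)$ be the subsection contained in $(D,b_D)$. The space
$\C\Irr(B)$ is an orthogonal sum of components belonging to these subsections,
one for each $E$-orbit on $D$. We write $f=\sum_{u\in D/E}f^{(u)}$ accordingly;
here $f^{(1)}=f^0$. For an $E$-invariant generalized character $\eta$ of $D$ put
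$$\eta*f=\sum_{u\in D/E}\eta(u)f^{(u)}\:.$$
By a theorem of Brou\'e and Puig \cite{BP1}, $f\mapsto\eta*f$ preserves
$\Z\Irr(B)$.

If $u\in D^\circ$, then $b_u$ has defect group $D$ and inertial index~$1$. So it
is nilpotent and has a single irreducible Brauer character $\varphi_u$
\cite{BP2}. Let $d_\chi(u)\in\Z[\zeta]$ be the generalized decomposition number
of $\chi\in\Irr(B)$ at $(u,\varphi_u)$. We regard $d_\chi$ as an $E$-invariant
function on $D$ which is zero outside $D^\circ$. For $u,u'\in D^\circ$, Brauer's
orthogonality relations read
\begin{equation}\label{eq:orth}
\lan\chi^{(u)},\psi\ran=\frac{d_\chi(u)\overline{d_\psi(u)}}{|D|}\:,\qquad
\sum_{\chi}d_\chi(u)\overline{d_\chi(u')}=
\begin{cases}|D|&\text{if }u'\in u^E,\\0&\text{otherwise.}\end{cases}
\end{equation}

By Kessar and Malle \cite{KM}, all characters in $B$ have height zero. That is,
the integers $v_\chi=\chi(1)|D|/|G|_p$ are prime to $p$. By Brauer's theorem on
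the contributions of characters of height zero (see \cite[Chapter 1]{Sa}), it
follows that $d_\chi(u)\notin\fp$ for $u\in D^\circ$.

Let $e_u$ be the block idempotent of $b_u$. The central character of $\chi$ takes
the value $|G:C_G(u)|\varphi_u(1)d_\chi(u)/\chi(1)$ on the trace of $ue_u$ from
$C_G(u)$ to $G$, and modulo $\fp$ this value is the same for all
$\chi\in\Irr(B)$. As $\varphi_u$ has height zero, there is for each
$u\in D^\circ$ an integer $\kappa_u$ prime to $p$ with
\begin{equation}\label{eq:dcong}
d_\chi(u)\equiv\kappa_uv_\chi\pmod\fp\quad\text{for all }\chi\in\Irr(B)\:.
\end{equation}

Our aim is to extend each $d_\chi$ from $D^\circ$ to a generalized character of
$D$ of small norm. This is in the spirit of the theory of exceptional characters
and of the method of Puig and Usami \cite{PU}, but the extension will be obtained
by rounding Fourier coefficients. First we remove the signs which are familiar
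from nilpotent blocks.

\begin{lemma}\label{lem:signs}
There is an $E$-invariant function $\varepsilon:D^\circ\to\{\pm1\}$ such that
$\lan f,\varepsilon d_\chi\ran\in\Z$ for all $\chi\in\Irr(B)$ and all generalized
characters $f$ of $D$ which vanish outside $D^\circ$.
\end{lemma}

\begin{proof}
Let $\mathcal I$ be the $\Z_p$-span of these $f$, and let $\mathcal R$ be the
$\Z_p$-algebra of all functions $h:D^\circ\to\Z_p[\zeta]$ with
$h\mathcal I\subseteq\mathcal I$. For $f$ as above and $\la\in\Irr(D)$, put
$\eta=\sum_{x\in E}(f\bar\la)^x$. By \eqref{eq:orth},
$$\lan fd_\chi\overline{d_\psi},\la\ran=\lan\eta*\chi,\psi\ran\in\Z\:.$$
Hence $d_\chi\overline{d_\psi}\in\mathcal R$ for all $\chi,\psi\in\Irr(B)$. Now
$\overline{d_\psi}=d_{\psi'}$ for a $p$-conjugate $\psi'\in\Irr(B)$ of $\psi$, so
also $d_\chi d_\psi\in\mathcal R$.

Fix $\psi$ and let $h=d_\psi^2$. Modulo $\fp$ the values of $h$ are nonzero
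squares in $\F_p$. Thus the finite $\Z_p$-algebra $\Z_p[h]$ is, modulo its
radical, a product of copies of $\F_p$ in which $h$ is the square of a unit. As
$p$ is odd, Hensel's Lemma gives a unit $g\in\Z_p[h]$ with $g^2=h$. The function
$\varepsilon=d_\psi/g$ has values $\pm1$, and it is $E$-invariant because $g$ is
a polynomial in $h$. Moreover
$\varepsilon d_\chi=d_\chi d_\psi g^{-1}\in\mathcal R$. So
$\lan\varepsilon d_\chi,f\ran$ lies in $\Z_p\cap|D|^{-1}\Z[\zeta]$, which is $\Z$
since $p$ is totally ramified in $\Q(\zeta)$.
\end{proof}

From now on we write $d_\chi$ for $\varepsilon d_\chi$; then \eqref{eq:orth} and
\eqref{eq:dcong} remain valid. For $u\in D^\circ$, the class function
$t_u=\sum_\chi\overline{d_\chi(u)}\chi$ lies in the component of $u$, by
\eqref{eq:orth}. For $\la\in\Irr(D)$ we set $\gamma_\chi(\la)=\lan\la,d_\chi\ran$
and
\begin{equation}\label{eq:gamma}
\gamma(\la)=\sum_{\chi\in\Irr(B)}\gamma_\chi(\la)\chi
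=\frac1{|D|}\sum_{u\in D^\circ}\la(u)t_u\:.
\end{equation}
From \eqref{eq:orth} and Parseval's identity we obtain
\begin{align}
\sum_\chi|\gamma_\chi(\la)|^2
&=\sum_{x\in E}\frac1{|D|}\sum_{u\in D^\circ}\la(u)\overline{\la(u^x)}\le e\:,
\label{eq:col}\\
\sum_\la|\gamma_\chi(\la)|^2
&=e\sum_{u\in D^\circ/E}\|\chi^{(u)}\|^2\le e\:.\label{eq:row}
\end{align}

\begin{lemma}\label{lem:round}
The numbers $\gamma_\chi(\la)$ are rational. Let $\Delta_\chi(\la)$ be an integer
nearest to $\gamma_\chi(\la)$, and put
$$\Delta(\la)=\sum_{\chi\in\Irr(B)}\Delta_\chi(\la)\chi\:,\qquad
\delta_\chi=\sum_{\la\in\Irr(D)}\Delta_\chi(\la)\la\:.$$
Then $\|\Delta(\la)-\gamma(\la)\|<1/(2e)$, and $\delta_\chi$ agrees with $d_\chi$
on $D^\circ$.
\end{lemma}

\begin{proof}
Fix $\la$. Choose $\mu_i\in\Irr(D/C_i)$, $i=1,\ldots,m$, independently and
uniformly at random, and put $f=\la\prod_i(1-\mu_i)$. This generalized character
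vanishes outside $D^\circ$. Its mean is the function which equals $\la$ on
$D^\circ$ and is zero elsewhere. With $\mu_S=\prod_{i\in S}\mu_i$,
Lemma~\ref{lem:signs} shows that
$$Z_\chi=\lan f,d_\chi\ran
=\gamma_\chi(\la)+\sum_{\emptyset\ne S\subseteq\{1,\ldots,m\}}
(-1)^{|S|}\gamma_\chi(\la\mu_S)$$
is an integer-valued random variable with mean $\gamma_\chi(\la)$. In particular
this mean is rational.

Let $w_\chi$ be the variance of $Z_\chi$. For $S\neq\emptyset$, the character
$\mu_S$ is uniformly distributed on a subgroup of order at least $p$. Therefore
\eqref{eq:row}, \eqref{eq:col} and the Cauchy--Schwarz inequality give
$$w_\chi\le4^me/p\quad\text{and}\quad\sum_\chi w_\chi\le4^me\:.$$
If the mean of an integer-valued random variable has distance $t\le1/2$ from
$\Z$, then its variance is at least $t(1-t)\ge t/2$. Hence
$|\Delta_\chi(\la)-\gamma_\chi(\la)|\le2w_\chi$, and by \eqref{eq:bound}
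$$\|\Delta(\la)-\gamma(\la)\|^2\le4\sum_\chi w_\chi^2
\le\frac{4\cdot16^me^2}p<\frac1{4e^2}\:.$$

The bound on $w_\chi$ holds for every $\la$. So the integer
$\lan f,d_\chi-\delta_\chi\ran$ has absolute value at most
$2^m\cdot2\cdot4^me/p<1$, and it is zero. Taking the mean over the $\mu_i$, we
see that the restriction of $d_\chi-\delta_\chi$ to $D^\circ$, extended by zero,
is orthogonal to every $\la$. Hence it vanishes.
\end{proof}

This provides the short relations we are looking for.

\begin{prop}\label{prop:rel}
There is a character $\chi_0\in\Irr(B)$ and a sign $\varepsilon_0$ such that
$\Delta(\la)-\varepsilon_0\chi_0$ is a relation for every $\la\in\Irr(D)$.
\end{prop}

\begin{proof}
Let $\mathcal O$ be an $E$-orbit on $\Irr(D)$ and $\eta$ its sum. By
\eqref{eq:gamma} we have
$\eta*\gamma(\la)=\sum_{\mu\in\mathcal O}\gamma(\la\mu)$, and the operator
$f\mapsto\eta*f$ has norm at most $e$. By Lemma~\ref{lem:round}, the generalized
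character $\eta*\Delta(\la)-\sum_{\mu\in\mathcal O}\Delta(\la\mu)$ has norm less
than~$1$, so it is zero. On the regular classes this says
$$|\mathcal O|\,\Delta(\la)^0=\sum_{\mu\in\mathcal O}\Delta(\la\mu)^0\:.$$
Summation over all orbits gives $|D|\Delta(\la)^0=\sum_\mu\Delta(\mu)^0$. Thus
$\Delta(\la)^0$ does not depend on $\la$.

Since $e<p$, some $\la_0\in\Irr(D)$ has trivial stabilizer in $E$. For
$\la=\la_0$, the double sum in \eqref{eq:col} would be $1$ if $u$ ran over all of
$D$. So $\|\gamma(\la_0)\|^2$ differs from $1$ by at most $em/p<1/16$. Now
Lemma~\ref{lem:round} yields $0<\|\Delta(\la_0)\|<\sqrt2$, which means that
$\Delta(\la_0)$ is an irreducible character up to sign.
\end{proof}

\begin{theorem}\label{thm:abelian}
Let $B$ be a $p$-block of a finite group with abelian defect groups and inertial
index $e$. If $p>16^{m+1}e^4$, and in particular if $p>16^ee^4$, then Harada's
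conjecture holds for $B$.
\end{theorem}

\begin{proof}
If $e=1$, then $B$ has only one irreducible Brauer character. So
$\psi(1)\chi-\chi(1)\psi$ is a relation for all $\chi,\psi\in\Irr(B)$, and
Proposition~\ref{prop:dual} gives the assertion.

Now let $e>1$ and let $J\subseteq\Irr(B)$ be closed. Replacing $J$ by its
complement in $\Irr(B)$ if necessary, we may assume $\chi_0\notin J$. Fix
$u\in D^\circ$. By Lemma~\ref{lem:round} and \eqref{eq:dcong},
$$\delta_\chi(1)\equiv\delta_\chi(u)=d_\chi(u)\equiv\kappa_uv_\chi\pmod\fp\:.$$
In particular $\delta_\chi(1)\ne0$. We apply Corollary~\ref{cor:cong} with $N=p$
and $n(\chi)=\delta_\chi(1)$ to the relations of Proposition~\ref{prop:rel}. It
shows that $p$ divides
$$s(\la)=\sum_{\chi\in J}\delta_\chi(1)\Delta_\chi(\la)$$
for every $\la$. The $\Delta_\chi(\la)$ are integers with
$|\Delta_\chi(\la)|\le2|\gamma_\chi(\la)|$. So by \eqref{eq:col} and
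\eqref{eq:row}, both $\sum_\chi|\Delta_\chi(\la)|$ and
$\sum_\la|\Delta_\chi(\la)|$ are at most $4e$. Hence $|s(\la)|\le16e^2<p$, and
$s(\la)=0$. But then
$$\sum_{\chi\in J}\delta_\chi(1)^2=\sum_\la s(\la)=0\:,$$
and $J$ is empty.
\end{proof}

\section{Relations from maximal tori}\label{sec:tori}

We turn to the defining characteristic, where the defect groups are in general
nonabelian and the inertial indices grow with the field. Our references for
Deligne--Lusztig theory are \cite{DL} and \cite[Chapter 2]{GM}.

Let $\bG$ be a connected reductive group over $\overline\F_p$ with irreducible
root system $\Phi$ and Weyl group $W$. Let $F$ be the Frobenius endomorphism of
an $\F_q$-structure, and put $Q=q$. We also allow the \emph{Suzuki--Ree case},
where $\bG$ is simple, $\bG^F$ is ${}^2B_2(Q)$, ${}^2G_2(Q)$ or ${}^2F_4(Q)$, and
$q=\sqrt Q$. Groups of fixed points are denoted by the corresponding ordinary
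letters, as in $G=\bG^F$. The $p$-regular elements of $G$ are the semisimple
ones. All bounds and implied constants depend only on $\Phi$.

Until Theorem~\ref{thm:lie} we assume that $Z(\bG)$ is connected. Maximal tori
and Levi subgroups are always $F$-stable, but need not lie in a proper $F$-stable
parabolic subgroup. Every Levi subgroup $\bL$ has connected centre. We put
$Z_\bL=Z(\bL)^F$ and $W_\bL(\bT)=N_\bL(\bT)^F/T$, and we omit the index in the
latter when $\bL=\bG$. A sum over $\bT\subseteq\bL$ runs over representatives of
the $L$-classes of maximal tori of $\bL$. We have
$\sum_{\bT\subseteq\bL}|W_\bL(\bT)|^{-1}=1$.

For $\theta\in\Irr(T)$ let
$R(\bT,\theta)=\varepsilon_\bG\varepsilon_\bT R_\bT^\bG(\theta)$ be the
Deligne--Lusztig character with positive degree. This degree is
$|G:T|_{p'}=|G|_p(1+O(1/q))$. Pairs which are not $G$-conjugate give orthogonal
characters, and $\|R(\bT,\theta)\|^2$ is the order of the stabilizer of $\theta$
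in $W(\bT)$. If this stabilizer is trivial, $\theta$ is \emph{in general
position}. The regular character of $G$ is
\begin{equation}\label{eq:reg}
\sum_{\bT\subseteq\bG}\frac{|G:T|_{p'}}{|W(\bT)|}
\sum_{\theta\in\Irr(T)}R(\bT,\theta)\:.
\end{equation}

All pairs $(\bT,\theta)$ in a geometric conjugacy class $\fs$ of $\bL$ lie over
the same character of $Z_\bL$. We put
\begin{equation}\label{eq:Psi}
\Psi_\fs=\sum_{\bT\subseteq\bL}\ \sum_{\theta:\,(\bT,\theta)\in\fs}
\frac1{|W_\bL(\bT)|}R(\bT,\theta)\:.
\end{equation}
The coefficients in this sum add up to $1$. If $\bL=\bG$, then $\Psi_\fs$ is an
irreducible character, and it has multiplicity $1$ in $R(\bT,\theta)$ for each
$(\bT,\theta)\in\fs$ \cite[Theorem 10.7]{DL}.

All our relations come from the following observation.

\begin{lemma}\label{lem:tori}
Let $\bL$ be a Levi subgroup and $\omega\in\Irr(Z_\bL)$. On the semisimple
classes of $G$, the sum $\sum_{\theta\in\Irr(T|\omega)}R(\bT,\theta)$ does not
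depend on the maximal torus $\bT$ of $\bL$.
\end{lemma}

\begin{proof}
The Steinberg character has no zeros on semisimple classes, and
$\St\cdot R(\bT,\theta)=\Ind_T^G\theta$ by \cite[Proposition 7.3]{DL}. So the
product of our sum with $\St$ is $\Ind_{Z_\bL}^G\omega$.
\end{proof}

Let $\bT$ be a maximal torus with character lattice $X$. Let $V\subseteq X\otimes\Q$
be the span of the roots, and for $\bL\supseteq\bT$ let $V_\bL$ be the span of the
roots of $\bL$. We identify $\Irr(T)$ with $X/(F-1)X$. The image of
$X\cap V_\bL$ is then the subgroup $A_\bL=\Irr(T/Z_\bL)$.

\begin{lemma}\label{lem:fixed}
If $g\in W(\bT)$ does not fix $V_\bL$ pointwise, then in each coset of $A_\bL$ in
$\Irr(T)$ the proportion of characters fixed by $g$ is $O(1/Q)$. In particular,
all but a proportion $O(1/Q)$ of each coset of $A_\bG$ is in general position.
\end{lemma}

\begin{proof}
The lattice $(g-1)(X\cap V_\bL)$ is nonzero and $F$-stable. It has bounded index
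in its saturation $X'$ in $X$, because $X\cap V$ lies between the root lattice
and the weight lattice. The group $X'/(F-1)X'$ embeds in $\Irr(T)$ and has order
at least $(q-1)^{\operatorname{rank}X'}$. In the Suzuki--Ree case this rank is at
least $2$, as $q$ is irrational. Thus the kernel of $g-1$ on $A_\bL$ has index at
least a positive constant times $Q$. The fixed points in a coset of $A_\bL$, if
there are any, form a coset of this kernel.
\end{proof}

Outside the Suzuki--Ree case, $F$ acts on $V$ as $q\sigma$ for an automorphism
$\sigma$ of $\Phi$. As $\bT$ varies in $\bL$, this automorphism runs, up to
conjugacy, through a coset of the Weyl group of $\bL$. The $d$-th cyclotomic
polynomial is denoted by $\phi_d$.

\begin{lemma}\label{lem:sigma}
Outside the Suzuki--Ree case, $\bG$ has a maximal torus for which the minimal
polynomial of $\sigma$ on $V$ is some $\phi_d$.
\end{lemma}

\begin{proof}
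For the untwisted types take $\sigma=1$. For ${}^2A_n$, ${}^2E_6$, and ${}^2D_n$
with $n$ odd, take $\sigma=-1$. For ${}^2D_n$ with $n=2^kj$, where $k\ge1$ and
$j$ is odd, take a product of $j$ negative cycles of length $2^k$; here
$d=2^{k+1}$. Finally, the automorphism group $W(F_4)$ of the root system $D_4$
contains an element with minimal polynomial $\phi_3$, and $W(D_4)$ does not. This
element or its inverse serves for ${}^3D_4$.
\end{proof}

Now fix $\omega_0\in\Irr(Z_\bG)$ and a closed set $J\subseteq\Irr(G|\omega_0)$.
We measure the size of $J$ by
$$t_J=\frac{\rho_J(1)}{|G:Z_\bG|}\in[0,1]\:.$$
For $\theta\in\Irr(T|\omega_0)$ put
$$x_\bT(\theta)=\frac{\lan\rho_J,R(\bT,\theta)\ran}{|G:T|_{p'}}\:.$$
For $\bL\supseteq\bT$ and $\omega\in\Irr(Z_\bL|\omega_0)$, let $x_\bL(\omega)$ be
the mean of $x_\bT$ on $\Irr(T|\omega)$. Since $J$ is closed,
Lemma~\ref{lem:tori} shows that this does not depend on the choice of $\bT$. The
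sum of $R(\bT,\theta)$ over all $\theta\in\Irr(T)$ vanishes on the nontrivial
semisimple classes, and therefore $x_\bG(\omega_0)=t_J$.

\begin{lemma}\label{lem:near}
Let $\fs$ be the geometric conjugacy class of $(\bT,\theta)$ in $\bG$. Put
$c(\bT,\theta)=1$ if $\Psi_\fs\in J$, and $c(\bT,\theta)=0$ otherwise. Then
$x_\bT(\theta)=c(\bT,\theta)+O(1/q)$, and there is no error term if $\theta$ is
in general position.
\end{lemma}

\begin{proof}
Use the coefficients in \eqref{eq:Psi} as probabilities. Then $\Psi_\fs(1)$ is
the mean of the degrees of the Deligne--Lusztig characters belonging to $\fs$. By
\eqref{eq:reg}, the mean of their squares is the sum of $\chi(1)^2$ over the
series of $\fs$. So the sum of $\chi(1)^2$ over the characters $\chi\ne\Psi_\fs$
in this series is the variance of these degrees, which is $O(|G|_p^2/q^2)$. The
estimate follows by the Cauchy--Schwarz inequality. If $\theta$ is in general
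position, then $R(\bT,\theta)=\Psi_\fs$.
\end{proof}

\begin{prop}\label{prop:zeroone}
We have $t_J(1-t_J)=O(1/q)$.
\end{prop}

\begin{proof}
For a Levi subgroup $\bL$, let $\beta(\bL)$ be the mean of $x_\bL(1-x_\bL)$ on
$\Irr(Z_\bL|\omega_0)$. We show that $\beta(\bL)=O(1/q)$ for larger and larger
$\bL$, until we reach $\bG$. For maximal tori this follows from
Lemma~\ref{lem:near}.

(a) Let $\bL$ have semisimple rank $1$, or rank $2$ in the Suzuki--Ree case. Its
maximally split torus satisfies $|T:Z_\bL|=Q-1$, and by Steinberg's count of the
semisimple classes
$$\sum_{\bT\subseteq\bL}\frac{|T:Z_\bL|}{|W_\bL(\bT)|}=Q\:.$$
For $\omega\in\Irr(Z_\bL|\omega_0)$, let $s(\omega)$ be the number of pairs
$(\bT,\theta)$, with $\bT$ as in this sum and $\theta\in\Irr(T|\omega)$, which
are not in general position in $\bG$. By Lemma~\ref{lem:fixed} the mean of
$s(\omega)$ is bounded. By Lemma~\ref{lem:near}, the integer
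$a_\bT=\sum_{\theta\in\Irr(T|\omega)}c(\bT,\theta)$ satisfies
$$a_\bT=|T:Z_\bL|\,x_\bL(\omega)+O(s(\omega)/q)\:.$$
Also $\sum_{\bT\subseteq\bL}a_\bT/|W_\bL(\bT)|$ is an integer, for it counts the
geometric conjugacy classes of $\bL$ over $\omega$ on which $c=1$. Thus
$(Q-1)x_\bL(\omega)$ and $Qx_\bL(\omega)$ both have distance $O(s(\omega)/q)$
from $\Z$, and so does their difference $x_\bL(\omega)$. This number also has
distance $O(1/q)$ from $[0,1]$. Hence
$x_\bL(\omega)(1-x_\bL(\omega))=O((s(\omega)+1)/q)$, and $\beta(\bL)=O(1/q)$.

(b) Let $\bL_1,\ldots,\bL_k$ be Levi subgroups of $\bL$ with a common maximal
torus $\bT$, and suppose that their roots generate the root lattice of $\bL$.
Then $Z_\bL=\bigcap_iZ_{\bL_i}$, so $A_\bL=\prod_iA_{\bL_i}$. On the functions on
$\Irr(T|\omega_0)$, with the inner product given by the mean, let $P$ and $P_i$
be the orthogonal projections which average over $A_\bL$ and $A_{\bL_i}$. The
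$P_i$ commute and have product $P$. So $1-P\le\sum_i(1-P_i)$, as in the
Efron--Stein inequality. Since
$\beta(\bL)-\beta(\bT)=\lan x_\bT,(1-P)x_\bT\ran$, and similarly for the $\bL_i$,
we get
$$0\le\beta(\bL)-\beta(\bT)\le\sum_i\bigl(\beta(\bL_i)-\beta(\bT)\bigr)\:.$$
Thus the estimate passes from the $\bL_i$ to $\bL$.

(c) In the Suzuki--Ree case we apply (a) and (b) to the standard Levi subgroups
given by the $F$-orbits of simple roots. Otherwise, suppose that $\bL$ has a
maximal torus with $\sigma=\pm1$ on $V_\bL$. Then each pair of opposite roots of
$\bL$ defines a Levi subgroup as in (a), so $\beta(\bL)=O(1/q)$ by (b). This
covers all Levi subgroups with an irreducible root system of type $A$, and it
covers $\bG$ unless its type is ${}^2D_n$ or ${}^3D_4$.

For ${}^2D_n$, take the torus for which $\sigma$ changes the sign of the last
coordinate. Every root lies in a subsystem $D_3=A_3$ on three coordinates
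including the last one, and this subsystem is $\sigma$-stable. For ${}^3D_4$,
take the torus of Lemma~\ref{lem:sigma}. Every root $\al$ lies in the
$\sigma$-stable subsystem $\{\pm\al,\pm\sigma\al,\pm\sigma^2\al\}$ of type $A_2$.
In both cases one more application of (b) completes the proof.
\end{proof}

\section{The arithmetic of the degrees in the defining characteristic}
\label{sec:arithmetic}

It remains to show that a nonempty closed set of characters of positive defect
cannot be very small. We keep the notation of Section~\ref{sec:tori}, and we
leave the Suzuki--Ree case aside until the proof of Proposition~\ref{prop:gap}.

Let $\bT$ and $d$ be as chosen in the proof of Lemma~\ref{lem:sigma}, and for
$\chi\in\Irr(G)$ put
$$n(\chi)=\sum_{\theta\in\Irr(T)}\lan\chi,R(\bT,\theta)\ran\:.$$
These integers are bounded. We use the Sylow theorems of Brou\'e and Malle
\cite{BM}: in a connected reductive group with a Frobenius endomorphism, the
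maximal $\phi_d$-tori are conjugate under the group of fixed points, and their
order polynomial is the full power of $\phi_d$ in that of the group.

\begin{lemma}\label{lem:degrees}
There is an integer $b$ such that $\gcd(b,\phi_d(q))$ is bounded and
$|W|\chi(1)\equiv b\,n(\chi)\pmod{\phi_d(q)}$ for all $\chi\in\Irr(G)$.
\end{lemma}

\begin{proof}
For a maximal torus $\bS$, the number $|G:S|_{p'}$ is the value at $q$ of a
product of cyclotomic polynomials of bounded degree. As $\bT\cap[\bG,\bG]$ is a
maximal $\phi_d$-torus of $[\bG,\bG]$, this product is divisible by $\phi_d$ if
and only if $\bS$ is not $G$-conjugate to $\bT$. So \eqref{eq:reg} gives the
congruence with $b=|W:W(\bT)|\,|G:T|_{p'}$. The greatest common divisor of
$|G:T|_{p'}$ and $\phi_d(q)$ divides the nonzero resultant of the two
polynomials.
\end{proof}

Through $\sigma$, the space $V$ is a vector space over the $d$-th cyclotomic
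field $K$. For a root $\al$ let $V_\al=K\al$, and let $\bL_\al\supseteq\bT$ be
the Levi subgroup with root system $\Phi\cap V_\al$. We abbreviate
$A_\al=A_{\bL_\al}$ and $W_\al=W_{\bL_\al}(\bT)$. Then $|A_\al|=\phi_d(q)$. The
group $W_\al$ fixes $V_\al^\perp$ pointwise and acts on $V_\al$ by scalars from
$K$. It is nontrivial, since $\bL_\al$ has more than one class of maximal tori.

\begin{lemma}\label{lem:weyl}
The subgroups $W_\al$ generate $W(\bT)$. Moreover, $W(\bT)$ is not contained in a
proper reflection subgroup of $W$ normalized by $\sigma$.
\end{lemma}

\begin{proof}
The eigenspaces of $\sigma$ on $V\otimes\C$ are Galois conjugate, so none of them
lies in a root hyperplane. By Springer \cite[Theorem 6.4]{Sp}, the centralizer
$W(\bT)=C_W(\sigma)$ acts on an eigenspace as a complex reflection group. That
is, it is generated by elements $g$ for which $(g-1)V$ is a $K$-line. Such a $g$
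is a product of reflections in roots lying in $(g-1)V$, so it belongs to some
$W_\al$.

The second assertion is clear for $d\le2$, where $W(\bT)=W$. Otherwise let $W'$
be a reflection subgroup which is normalized by $\sigma$ and contains $W(\bT)$.
It has full rank, because the $W_\al$ have no common nonzero fixed vector. The
subsystems of full rank in $D_n$ are the products of systems $D_a$, $a\ge2$, on
the parts of a partition of the coordinates.

For ${}^3D_4$, the root system of $W'$ is $\sigma$-stable and so contains $A_2$.
It is therefore not $D_2\times D_2$, and $W'=W$. For ${}^2D_n$ with $n=2^kj$ and
$j>1$, the group $W(\bT)$ is transitive on the coordinates, so there is only one
part. If $j=1$, then $\sigma^2\in W(\bT)$ is a product of two negative cycles. A
single negative cycle does not lie in a Weyl group of type $D$, so again there is
only one part.
\end{proof}

For a geometric conjugacy class $\fs$ of $\bL_\al$ we put
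$$r_\fs=\sum_{\theta:\,(\bT,\theta)\in\fs}R(\bT,\theta)\;-\;\Psi_\fs\:.$$
By Lemma~\ref{lem:tori}, the sum of the $r_\fs$ over all $\fs$ lying over a given
$\omega\in\Irr(Z_{\bL_\al})$ vanishes on the semisimple classes. After
multiplication by $|W|$ it is therefore a relation. The point of this choice is
the following positivity.

\begin{lemma}\label{lem:positive}
Let $\chi\in\Irr(G)$.
\begin{enumerate}[{\rm(1)}]
\item We have $n(\chi)\lan\chi,r_\fs\ran\ge0$ for all $\al$ and $\fs$. This
number is zero unless $\chi$ is a constituent of $R(\bT,\theta)$ for some
$(\bT,\theta)\in\fs$.
\item Let $\chi$ be a constituent of $R(\bT,\theta)$, and let $\fs(\al)$ be the
geometric conjugacy class of $(\bT,\theta)$ in $\bL_\al$. If $W_\al$ does not fix
$\theta$, then $n(\chi)\lan\chi,r_{\fs(\al)}\ran>0$.
\item If $\chi$ is a constituent of $R(\bT,\theta)$ of positive defect, then
$n(\chi)\lan\chi,r_{\fs(\al)}\ran>0$ for at least one root $\al$.
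\end{enumerate}
\end{lemma}

\begin{proof}
We pass to dual groups $\bT^*\subseteq\bL_\al^*\subseteq\bG^*$. The class $\fs$
corresponds to the class of a semisimple element $s\in L_\al^*$, and $r_\fs$
involves only characters in the Lusztig series of $s$. The centralizers
$\bC=C_{\bG^*}(s)$ and $\bM=C_{\bL_\al^*}(s)$ are connected. Moreover $\bM$ is a
$d$-split Levi subgroup of $\bC$, being the centralizer of the $\phi_d$-torus
$(Z(\bL_\al^*)\cap[\bG^*,\bG^*])^\circ$.

We may assume that $\chi$ lies in the series of $s$ and is a constituent of some
$R(\bT,\theta)$. Call a maximal torus of $\bG^*$ special if it meets
$[\bG^*,\bG^*]$ in a $\phi_d$-torus. Then $\bC$ contains a special torus, and by
the Sylow theorems so does $\bM$. The special tori of $\bL_\al^*$ are
$L_\al^*$-conjugate, so we may assume $s\in\bT^*$. Thus $\fs$ contains $k\ge1$
pairs of the form $(\bT,\theta)$. Likewise the special tori of $\bC$ are
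$C$-conjugate. Hence all pairs $(\bT,\theta)$ in the series of $s$ give the same
character $R=R(\bT,\theta)$, and $n(\chi)$ is a positive multiple of
$\lan\chi,R\ran$.

Lusztig's Jordan decomposition \cite[Theorem 4.23]{L} is a bijection
$\chi\mapsto\chi_u$ from the series of $s$ onto the unipotent characters of $C$.
It carries the Deligne--Lusztig character of positive degree belonging to
$(\bS^*,s)$ to $\varepsilon_\bC\varepsilon_{\bS^*}R_{\bS^*}^\bC(1)$. Since
$\St_M=\sum_{\bS^*\subseteq\bM}\varepsilon_\bM\varepsilon_{\bS^*}
R_{\bS^*}^\bM(1)/|W_\bM(\bS^*)|$, we obtain
$$\lan\chi,R\ran=\varepsilon_\bC\varepsilon_{\bT^*}\lan\chi_u,R_{\bT^*}^\bC(1)\ran\:,
\qquad
\lan\chi,\Psi_\fs\ran=\varepsilon_\bC\varepsilon_\bM\lan\chi_u,R_\bM^\bC(\St_M)\ran\:.$$

Now $(\bT^*,1)$ is a $d$-cuspidal pair of $\bC$. By Brou\'e, Malle and Michel
\cite[Theorem 3.2]{BMM}, for the $d$-split Levi subgroups $\mathbf H\supseteq\bT^*$
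of $\bC$ there are isometries from $\Z\Irr(W_{\mathbf H}(\bT^*))$ onto the span
of the constituents of $R_{\bT^*}^{\mathbf H}(1)$ which send the regular
character to $R_{\bT^*}^{\mathbf H}(1)$ and transform induction into Lusztig
induction. As $\St_M$ has multiplicity $\varepsilon_\bM\varepsilon_{\bT^*}$ in
$R_{\bT^*}^\bM(1)$, some linear character $\xi_\al$ of $W_\bM(\bT^*)$ is sent to
$\varepsilon_\bM\varepsilon_{\bT^*}\St_M$. Let $\psi\in\Irr(W_\bC(\bT^*))$ be
sent to $\pm\chi_u$. Then, for a sign $\varepsilon$,
\begin{equation}\label{eq:mult}
\lan\chi,R\ran=\varepsilon\psi(1)\:,\qquad
\lan\chi,r_\fs\ran
=\varepsilon\bigl(k\psi(1)-\lan\psi|_{W_\bM(\bT^*)},\xi_\al\ran\bigr)\:.
\end{equation}
This proves (1). If $W_\al$ does not fix $\theta$, then $k\ge2$, and (2) follows.

For (3), suppose that $\lan\chi,r_{\fs(\al)}\ran=0$ for all $\al$, and take
$s\in\bT^*$ dual to $\theta$. By (2) and Lemma~\ref{lem:weyl}, $\theta$ is fixed
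by $W(\bT)$. So $W(\bT)$ lies in the Weyl group of $\bC$, and the same lemma
gives $\bC=\bG^*$. By \eqref{eq:mult}, each $W_\al$ acts in the representation
affording $\psi$ by the scalars $\xi_\al$. The same holds for the linear
character corresponding to $\St_C$, since $\St_C$ has multiplicity $\pm1$ in
$R_\bM^\bC(\St_M)$. The $W_\al$ generate $W(\bT)$, so $\chi_u=\St_C$. But then
$\chi(1)=|G|_p$, and $\chi$ has defect zero.
\end{proof}

\begin{prop}\label{prop:gap}
There is a constant $\kappa>0$, depending only on $\Phi$, with the following
property. If $q$ is large enough, then $t_J\ge\kappa$ for every nonempty closed
set $J\subseteq\Irr(G|\omega_0)$ of characters of positive defect.
\end{prop}

\begin{proof}
Let $Y$ be the set of $\theta\in\Irr(T|\omega_0)$ for which $R(\bT,\theta)$ has a
constituent in $J$. It is nonempty, since the mean of $x_\bT$ is $t_J>0$. We have
$x_\bT(\theta)=1$ for all $\theta\in Y$ in general position. By
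Lemmas~\ref{lem:fixed} and~\ref{lem:near} it therefore suffices to bound the
density of $Y$ in $\Irr(T|\omega_0)$ from below.

Call a root $\al$ \emph{active} at $\theta\in Y$ if
$n(\chi)\lan\chi,r_{\fs(\al)}\ran>0$ for some $\chi\in J$. We claim that $Y$ then
has density at least a constant $\kappa_1>0$ in the coset $\theta A_\al$. Let $r$
be the sum of the $r_\fs$ over all classes $\fs$ of $\bL_\al$ lying over the
restriction of $\theta$ to $Z_{\bL_\al}$. By Lemma~\ref{lem:positive}(1),
$$0<\sum_{\chi\in J}n(\chi)\lan\chi,r\ran=O(|Y\cap\theta A_\al|)\:,$$
since each class $\fs$ contributes a bounded amount, and only those containing a
pair $(\bT,\theta')$ with $\theta'\in Y$ contribute at all. On the other hand,
$|W|r$ is a relation. So by Corollary~\ref{cor:cong} and Lemma~\ref{lem:degrees},
this positive sum is at least a constant times $\phi_d(q)=|A_\al|$. This proves
the claim.

Fix $\theta\in Y$. By Lemma~\ref{lem:positive}(3), some root $\al_1$ is active at
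$\theta$. As $\Phi$ is irreducible, we may list all the roots as
$\al_1,\al_2,\ldots$ so that each one after the first is non-orthogonal to an
earlier one. Put $B_i=A_{\al_1}\cdots A_{\al_i}$, and let $y_i$ be the density of
$Y$ in $\theta B_i$. Then $y_1\ge\kappa_1$.

A nontrivial $g\in W_{\al_{i+1}}$ has fixed space $V_{\al_{i+1}}^\perp$, so it
does not fix $V_{\al_h}$ pointwise for some $h\le i$. By Lemma~\ref{lem:fixed},
it fixes only a proportion $O(1/q)$ of $\theta B_i$. At all other points of
$Y\cap\theta B_i$ the root $\al_{i+1}$ is active, by Lemma~\ref{lem:positive}(2).
All cosets of $A_{\al_{i+1}}$ in $\theta B_{i+1}$ meet $\theta B_i$ in the same
number of points, so the claim gives
$$y_{i+1}\ge\kappa_1\bigl(y_i-O(1/q)\bigr)\:.$$
After $|\Phi|$ steps we reach $\theta A_\bG=\Irr(T|\omega_0)$, and the required
bound follows.

In the Suzuki--Ree case we take for $T$ the cyclic maximal torus of order
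$$Q-\sqrt{2Q}+1\:,\quad Q-\sqrt{3Q}+1\quad\text{or}\quad
Q^2-\sqrt{2Q^3}+Q-\sqrt{2Q}+1\:,$$
respectively, and we define $n(\chi)$ and $Y$ as before. The order of $T$ is
prime to $|G:T|$ and to the orders of the other maximal tori. So
Lemma~\ref{lem:degrees} holds with $|T|$ in place of $\phi_d(q)$, by
\eqref{eq:reg}. The group $W(\bT)$ is nontrivial, and every $\theta\ne1$ is in
general position. Form the $r_\fs$ with $\bG$ in place of $\bL_\al$. For the
class of $(\bT,\theta)$ we get $(|W(\bT)|-1)R(\bT,\theta)$ if $\theta\ne1$, and
$R(\bT,1)-\St$ if $\theta=1$. The other $r_\fs$ involve only characters with
$n(\chi)=0$. Thus parts (1) and (3) of Lemma~\ref{lem:positive} hold, and the
proof of the claim gives $|Y|\ge\kappa_1|T|$ in a single step.
\end{proof}

We can now drop the assumption on the centre.

\begin{theorem}\label{thm:lie}
For every irreducible root system $\Phi$ there is a number $q_0$ with the
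following property. Let $\bG$ be a connected reductive group in characteristic
$p$ with root system $\Phi$, and let $F$ and $q$ be as at the beginning of
Section~\ref{sec:tori}. If $q>q_0$, then Harada's conjecture holds for $G=\bG^F$
and the prime $p$.
\end{theorem}

\begin{proof}
First let $Z(\bG)$ be connected. For $\omega_0\in\Irr(Z_\bG)$, the characters of
positive defect in $\Irr(G|\omega_0)$ form a union of blocks $I$, as $Z_\bG$ is a
central $p'$-subgroup. Each character of defect zero forms a block by itself. So
it is enough to show that $I$ has no closed subset $J$ other than $\emptyset$
and~$I$. If it had one, Proposition~\ref{prop:gap} would give $t_J\ge\kappa$ and
$1-t_J\ge t_{I\setminus J}\ge\kappa$. For large $q$ this contradicts
Proposition~\ref{prop:zeroone}.

In general, choose a regular embedding $\bG\subseteq\tilde\bG$ (see
\cite[Section 1.7]{GM}). Then $\tilde\bG$ has connected centre and the same root
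system. Every semisimple element of $G$ lies in a maximal torus $\tilde\bT$ of
$\tilde\bG$, and $\tilde G=G\tilde T$ by Lang's Theorem. So $\tilde G$ fixes
every semisimple class of $G$. If $J\subseteq\Irr(G)$ is closed, it follows that
$\rho_J$, and hence $J$, is $\tilde G$-invariant.

Let $\tilde J$ be the set of irreducible characters of $\tilde G$ lying over $J$.
Then $J$ and $\tilde J$ determine the same central idempotent of $\C\tilde G$,
and $\rho_{\tilde J}=\Ind_G^{\tilde G}\rho_J$. So $\tilde J$ is closed, and by
the first part it is a union of blocks. Its idempotent therefore has $p$-integral
coefficients, which means that $J$ is a union of blocks of $G$.
\end{proof}

\section{Applications to linear and quasi-simple groups}\label{sec:applications}

The inertial indices of a linear group in characteristic different from $p$ are
controlled by its degree. Theorem~\ref{thm:abelian} thus has the following
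consequence.

\begin{cor}\label{cor:linear}
Let $G$ be a finite subgroup of $\GL_n(K)$, where $K$ is any field. Then Harada's
conjecture holds for $G$ at every prime $p>16^{n!}(n!)^4$ different from the
characteristic of $K$.
\end{cor}

\begin{proof}
We may assume that $K$ is algebraically closed. A $p$-subgroup $D$ of $G$ is
completely reducible, and the degrees of its irreducible constituents are powers
of $p$. As $p>n$, the group $D$ is diagonalizable, and hence abelian. The group
$N_G(D)/C_G(D)$ permutes the at most $n$ weights of $D$ faithfully. So all
inertial indices are at most $n!$, and Theorem~\ref{thm:abelian} applies to every
block.
\end{proof}

Combining this with Theorem~\ref{thm:lie}, we can treat all large primes at once.

\begin{cor}\label{cor:quasisimple}
Let $l$ be a positive integer.
\begin{enumerate}[{\rm(1)}]
\item Harada's conjecture holds in the defining characteristic for all but
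finitely many quasi-simple groups of Lie type of rank at most $l$.
\item There is a number $p_0(l)$ such that Harada's conjecture holds for every
quasi-simple group of Lie type of rank at most $l$ and every prime $p>p_0(l)$.
\end{enumerate}
\end{cor}

\begin{proof}
With finitely many exceptions, such a group has the form $G/Z$, where $G=\bG^F$
for a simple, simply connected group $\bG$ as in Section~\ref{sec:tori}, and $Z$
is central. The order of $Z$ is prime to the characteristic and bounded in terms
of $l$. If $p\nmid|Z|$, then closed sets and blocks of $G/Z$ are closed sets and
blocks of $G$. So in both parts we may assume $Z=1$, and (1) follows from
Theorem~\ref{thm:lie}.

For (2), take $p_0(l)$ larger than $3$, the orders of the exceptions, and the
relevant numbers $q_0$. If $p>p_0(l)$ is the defining characteristic, then
$q\ge p$ and Theorem~\ref{thm:lie} applies. For the other primes we enlarge
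$p_0(l)$ and use Corollary~\ref{cor:linear}, since $\bG$ has a faithful
representation of degree bounded in terms of $l$.
\end{proof}

\begin{rems}
(1) The numbers $q_0$ in Theorem~\ref{thm:lie} are effective, but we have not
computed them. The proof needs a large field both in
Proposition~\ref{prop:zeroone} and in the comparison of $\phi_d(q)$ with $|W|$,
and it says nothing about small fields.

(2) The method of Section~\ref{sec:abelian} does not reach blocks whose inertial
index grows like a power of $p$, such as the blocks of weight at least two of the
symmetric groups. There the sums in the proof of Theorem~\ref{thm:abelian} need
not be smaller than $p$, and a congruence modulo $p$ no longer forces them to
vanish.
\end{rems}

\end{document}
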